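\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\fav}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heavy}{\textsc{HeavyMatch}}
\newcommand{\Relay}{\textsc{RelayMatch}}

\title{\bf Optimal Metric Distortion for Matching on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents and $n$ items placed on an unknown tree with at most $\ell$ leaves. The agents rank the items by distance, with a common tie-breaking rule, and a matching must be chosen from these rankings alone. Its quality is measured by the $k$-centrum cost, the sum of the $k$ largest agent costs. On the line ($\ell=2$), distortion $3$ is known to be achievable for all $k$ at once. We determine the optimal distortion for all $k\le n$ and $2\le\ell\le n$: it is
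\[
\Theta\Big(\min\Big\{k,\ \sqrt{\ell},\ \frac nk+\log \ell\Big\}\Big).
\]
The upper bound is achieved deterministically in polynomial time, and the lower bound also holds for randomized algorithms. In particular, the egalitarian cost admits distortion $13$ on every tree, the utilitarian cost has optimal distortion $\Theta(\log\ell)$, and the best guarantee that holds for all $k$ simultaneously is $\Theta(\sqrt\ell)$.
\end{abstract}

\section{Introduction}
When students are assigned to schools or tenants to homes, the participants are usually asked for rankings and not for numerical costs. The \emph{metric distortion} framework quantifies what is lost in this way. Agents and items are points of a hidden metric space, an agent's cost is the distance to her item, and an algorithm that sees only the rankings is compared with the best matching for the true distances.

For one-sided matching, this question goes back to \citet{CFFHT}, who analyzed serial dictatorships. For the total cost in general metrics, \citet{ACR} proved an upper bound of $O(n^2)$ and a lower bound of $\Omega(\log n)$, and \citet{CHHHR} recently improved the upper bound to $O(n^{\log_4 3})$ using randomization. Much less is lost on the line. There, \citet{FGLRV} gave a deterministic algorithm with the optimal distortion of $3$, which holds for the $k$-centrum cost for every $k$ simultaneously. They proposed trees as one of the next cases to understand.

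Trees model road networks without cycles, as well as hierarchies of topics or skills. The lower bound of \cite{ACR} already holds on trees, so the constant bound for the line cannot carry over to all of them. This leaves several questions. How fast does the guarantee deteriorate as the tree branches? Does it deteriorate for every $k$? Can one matching still serve all values of $k$?

\subsection{Our Contribution}
We answer these questions up to constant factors. We measure branching by the number of leaves, so that the line is the case $\ell=2$.

\begin{inftheorem}
On trees with at most $\ell\le n$ leaves, the optimal distortion for the $k$-centrum cost is $\Theta(\min\{k,\sqrt\ell,n/k+\log\ell\})$, for both deterministic and randomized algorithms.
\end{inftheorem}

Without a bound on the number of leaves, the optimal distortion is thus $\Theta(\min\{k,n/k+\log n\})$. It is constant for the egalitarian cost ($k=1$) and logarithmic for the utilitarian cost ($k=n$), but it reaches $\Theta(\sqrt n)$ at $k=\sqrt n$. The two classical objectives therefore give a misleading picture of the ones between them. We also extend the simultaneous guarantee of \cite{FGLRV}.

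\begin{inftheorem}
On trees with at most $\ell\le n$ leaves, a single deterministic algorithm has distortion $O(\sqrt\ell)$ for all $k$ at once, and this order is optimal.
\end{inftheorem}

By majorization, this upper bound extends to every monotone symmetric norm of the costs (see \cite{GKM,HR}). Our constants are not optimal. On the line, in particular, we recover a constant but not the constant $3$.

Our algorithms first recover from the rankings how the Voronoi cells of the Pareto-undominated items are connected. This reveals the net number of agents that must cross each cell boundary, but it does not reveal the shape of the tree inside a cell. We limit the resulting errors with a heavy-path rule. We then shorten long trips by letting participants along the way act as relays. Relays are needed on a line, but they are expensive when they sit at the ends of long side branches, and the rankings may not distinguish the two situations. This trade-off is the source of the term $\sqrt\ell$.

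\subsection{Further Related Work}
\citet{HR} studied the $k$-centrum cost in general metrics. They proved an upper bound of $O(k^2(n/k)^{\log_23})$, and a deterministic lower bound of $7$ for $k=1$. They also showed that the binary-tree profiles of \cite{ACR} have constant egalitarian distortion, and that a matching can be good for one of the two classical objectives and bad for the other. The bound of \cite{CHHHR} can be made deterministic up to polylogarithmic factors using \cite{HO}. On the line, later work has considered predictions \cite{HRi} and other types of information \cite{GKRSV}.

We borrow several ideas. Placing agents at their favorite items is due to \citet{AZ}, who assume that the distances between items are known. Heavy paths are due to \citet{ST}. Our reconstruction step is in the spirit of recognition algorithms for preferences on lines and trees \cite{Trick,EF,CPS}. Finally, Theorem~\ref{thm:lblog} adapts the construction of \cite{ACR} to a common tie-breaking rule.

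\section{Preliminaries}
A set $A$ of $n$ agents and a set $G$ of $n$ items, together called \emph{participants}, are located at points of a finite tree $T$ with positive edge lengths and at most $\ell\geq2$ leaves. Locations may coincide and may lie inside edges. Let $d$ be the path metric of $T$. Each agent $a$ ranks the items by increasing distance, and $\fav(a)$ is her first choice. Ties are broken by an order of $G$ that is common to all agents.

For a perfect matching $M$, let $\SC_k(M)$ be the sum of the $k$ largest values $d(a,M(a))$. An algorithm is given the rankings, $k$ and $\ell$, but neither the tree nor the locations. Its \emph{distortion} is the supremum, over all instances, of its expected cost divided by $\min_M\SC_k(M)$.

\begin{remark}
A convention on ties is necessary for our bounds. The hard metrics of \cite{ACR} are stars with $\log_2 n+1$ leaves, in which different agents break ties differently. If this is allowed, the utilitarian distortion is $\Omega(\ell)$ when $n=2^{\ell-1}$.
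\end{remark}

For the upper bounds, we remove ties as follows. We move each item to the end of its own new pendant edge, attached at its location. The new edges have distinct lengths that are at most $\eps$ and increase along the tie-breaking order. For small $\eps$ the rankings do not change, and
\begin{equation}\label{eq:generic}
\text{no agent and no branching point is equidistant from two items.}
\end{equation}
From now on $T$ denotes the enlarged tree, and we call the old one the \emph{original} tree. The output of an algorithm does not depend on $\eps$, so we may ignore additive errors that vanish as $\eps\to0$.

\subsection{Homes and projected costs}
An item \emph{dominates} another if every agent prefers it. Let $U$ be the set of undominated items. We give each participant a \emph{home} in $U$. For an agent, $h(a)=\fav(a)$. For an item $g\in U$, $h(g)=g$. For any other item $g$, $h(g)$ is an item of $U$ that dominates $g$.

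The \emph{path} of a pair $(a,g)$ is the path in $T$ from $h(a)$ to $h(g)$. Let $\PC_k(M)$ be the total length of the $k$ longest paths of pairs in $M$. Throughout, $M^*$ is a matching that minimizes $\SC_k$.

\begin{lemma}\label{lem:project}
If $\PC_k(M)\le\rho\cdot\PC_k(M^*)$, then $\SC_k(M)\le(2\rho+3)\cdot\SC_k(M^*)$.
\end{lemma}
\begin{proof}
Let $o_a=d(a,M^*(a))$. Both $h(a)$ and $h(M^*(a))$ are within distance $o_a$ of $a$. Hence $\PC_k(M^*)\le2\,\SC_k(M^*)$, and $d(g,h(g))\le 2o_{a}$ for $g=M^*(a)$. If $M(a)=g=M^*(a')$, then
\[
d(a,g)\le o_a+d(h(a),h(g))+2o_{a'}.
\]
The map $a\mapsto a'$ is a permutation, so $\SC_k(M)\le\PC_k(M)+3\,\SC_k(M^*)$.
\end{proof}

If $|U|=1$, all paths have length zero. We therefore assume that $|U|\ge2$.

\subsection{Structural properties}
The \emph{cell} $C(u)$ of $u\in U$ is the set of points of $T$ for which $u$ is a nearest item of $U$. By \eqref{eq:generic}, the only point equidistant from two items is their midpoint, and it has degree two. Hence the cells are subtrees, two cells share at most one point, and no point lies in three cells. Joining two items whenever their cells touch yields a tree $V$ on $U$. We call the elements of $U$ its \emph{nodes}.

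Fix an agent $a_0$ and root $V$ at $\fav(a_0)$. For a node $u$, let $V_u$ consist of $u$ and its descendants. If $u$ is not the root, let $\pi(u)$ be its parent, let $m_u$ be the midpoint of $u$ and $\pi(u)$, and let $\lambda_u=d(u,m_u)=d(\pi(u),m_u)$. The point $m_u$ separates the cells of $V_u$ from all other cells, and $a_0$ lies on the side of $\pi(u)$. This gives the following properties.
\begin{itemize}
\item[(V1)] Every node is at distance at least $\lambda_u$ from $m_u$.
\item[(V2)] The path in $T$ between two nodes visits exactly the cells of the nodes on the path between them in $V$. It contains $m_u$ if and only if exactly one of the two nodes is in $V_u$.
\item[(V3)] Agent $a_0$ prefers $\pi(u)$ to $u$, and ranks $V_u$ by increasing distance from $m_u$.
\end{itemize}

\begin{lemma}\label{lem:voronoi}
The tree $V$ can be computed from the rankings. It has at most $\ell$ leaves, each of which is the favorite item of some agent. All points $m_u$ lie in the original tree.
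\end{lemma}
\begin{proof}
Neither of $u$ and $\pi(u)$ dominates the other, so there are agents on both sides of $m_u$. Thus $m_u$ lies in the original tree, and each of its two sides contains a leaf of the original tree. The cell of a leaf of $V$ is an entire such side. It therefore contains an agent and a leaf of the original tree, and different leaves of $V$ give different leaves of the original tree.

Let $u_1,u_2,\dots$ be the nodes in the order of $a_0$, and let $i\ge2$. By (V3), the nodes $u_1,\dots,u_{i-1}$ include $\pi(u_i)$ and lie outside $V_{u_i}$. An agent on the side of $m_{u_i}$ that contains $u_i$ ranks these nodes by their distance from $m_{u_i}$. Her first two choices among $u_1,\dots,u_i$ are therefore $u_i$ and $\pi(u_i)$. Every other agent prefers $\pi(u_i)$ to $u_i$. So we can find $\pi(u_i)$ as the second choice, among $u_1,\dots,u_i$, of any agent whose first choice among them is $u_i$.
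\end{proof}

Let $F_u$ be the number of agents minus the number of items with home in $V_u$. The \emph{excess participants} of $u$ are the agents with home in $V_u$ if $F_u>0$, and the items with home in $V_u$ if $F_u<0$. In every perfect matching, at least $|F_u|$ of them have a partner whose home is outside $V_u$.

\section{Trees: Achieving the optimal distortion}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$ and $2\le\ell\le n$. On trees with at most $\ell$ leaves, there is a deterministic polynomial-time algorithm whose distortion for $\SC_k$ is $O(\min\{k,\sqrt\ell,n/k+\log\ell\})$. Every algorithm, even a randomized one, has distortion $\Omega(\min\{k,\sqrt\ell,n/k+\log\ell\})$.
\end{theorem}

We start with the lower bounds, and then present and analyze the algorithms.

\subsection{Distortion lower bounds for any algorithm}
The first bound comes from a profile that is consistent with both a line and a caterpillar.

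\begin{theorem}\label{thm:lbpoly}
Let $t=\lfloor\min\{k,\sqrt\ell,n/k\}\rfloor$. Every randomized algorithm has distortion at least $3t/16$ for $\SC_k$.
\end{theorem}
\begin{proof}
We may assume that $t\ge2$. Let $s=t^2$ and $f=\lfloor k/t\rfloor\ge k/(2t)$, so that $s\le\ell$ and $sf\le n$. There are $s$ sites, each holding $f$ items. Site $1$ holds $2f$ agents, each of the sites $2,\dots,s-1$ holds $f$ agents, and site $s$ holds none. The remaining $n-sf$ agents and $n-sf$ items are placed at site $1$. Consider two trees.
\begin{itemize}
\item In the \emph{line}, site $i$ is the point $i$.
\item In the \emph{caterpillar}, site $i$ is the end of a leg of length $W$ that is attached to the segment $[1,s]$ at the point $i$. This tree has $s$ leaves.
\end{itemize}
Distinct sites $i$ and $j$ are at distance $|i-j|$ in the first tree and $2W+|i-j|$ in the second. With the same tie-breaking order, both trees induce the same rankings.

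Say that an agent \emph{moves} if she is matched to an item at another site. On the line, moving $f$ agents from each site $i<s$ to site $i+1$ shows that the optimum is at most $k$. On the other hand, comparing the sums of the coordinates of agents and items shows that every matching has total cost at least $f(s-1)$. A matching that moves at most $k$ agents thus has ratio at least $f(s-1)/k\ge(t^2-1)/(2t)\ge3t/8$ on the line.

On the caterpillar, moving $f$ agents from site $1$ to site $s$ shows that the optimum is at most $f(2W+s)$. A matching that moves more than $k$ agents has cost at least $2Wk$, so its ratio is at least $k/f\ge t$ in the limit $W\to\infty$. One of the two kinds of matching is returned with probability at least $1/2$.
\end{proof}

\begin{theorem}\label{thm:lblog}
Let $4\le\ell\le n$ and $p=\lfloor\log_2\ell\rfloor-1$. Every randomized algorithm has distortion at least $\min\{k,p\}$ for $\SC_k$. Every deterministic algorithm has distortion at least $2p+1$ for $\SC_n$.
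\end{theorem}
\begin{proof}
Take a complete binary tree of depth $p$. Its leaves, at level $0$, are agents. There is an item $g_v$ for each internal vertex $v$, and one more item $g_*$. Ties are broken in favor of items of higher vertices.

For each of these agents $a^*$ we build an instance. Let $v_1,\dots,v_p$ be the ancestors of $a^*$ from the bottom up, and let $w_j$ be the child of $v_j$ that does not lead to $a^*$. Fix a small $\eta>0$. We give each vertex a height, and the length of an edge is the difference between the heights of its ends.
\begin{itemize}
\item Vertex $v_j$ has height $1+j\eta$. Every other vertex of level $i$ has height $i\eta$. The leaf of $a^*$ is deleted, and $a^*$ is placed at $v_1$.
\item The items $g_v$ and $g_*$ are new leaves of height $0$. Item $g_{v_j}$ is attached to the point of height $j\eta$ on the edge $w_jv_j$. Every other $g_v$ is attached to $v$. Item $g_*$ is attached to a new vertex of height $1+(p+1)\eta$ above $v_p$.
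\item The remaining $n-2^p$ agents and items share the end of one more edge, of length $2$, attached to this new vertex.
\end{itemize}
This tree has at most $2^{p+1}\le\ell$ leaves. The rankings do not depend on $a^*$. Indeed, an agent of the binary tree goes through her ancestors $v$ from the bottom up. For each of them she lists $g_v$, and then the items of the other child's subtree in tie-breaking order. After that she lists $g_*$ and the additional items. An additional agent lists the additional items first, and is equidistant from all the others.

Let \emph{group} $j$ consist of $g_{v_j}$ and the agents and items of the subtree of $w_j$. It has equally many agents and items, and diameter $O(\eta)$. Matching inside the groups and giving $g_*$ to $a^*$ shows that the optimum is $1+O(\eta)$.

Now fix a matching. The subtree of an internal vertex $v$ has more agents than items, so one of its agents receives an item from outside it. Choose such an agent, and mark the child of $v$ that leads to her. If $w_j$ is marked, then an agent of group $j$ is matched outside her group and pays at least $2$. For a uniformly random $a^*$, each $w_j$ is marked with probability $1/2$. The first $\min\{k,p\}$ groups therefore contribute at least $\min\{k,p\}$ to $\SC_k$ in expectation. Against a deterministic algorithm, we choose $a^*$ by always descending to the unmarked child. Then every $w_j$ is marked, and $a^*$ herself pays at least $1$. Letting $\eta\to0$ completes the proof.
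\end{proof}

\subsection{Distortion-optimal matching algorithms}
We use two algorithms. \Heavy{} consists of Steps 1 and 2 below. \Relay$(q)$, where $q\ge1$ is an integer, continues with Steps 3 and 4. Both use only the rankings and run in polynomial time.

\paragraph{Step 1: Computing the tree $V$.}
Compute the homes and the tree $V$. By Lemma~\ref{lem:voronoi}, we may then choose $a_0$ so that the root is a leaf of $V$, which leaves at most $\ell-1$ childless nodes. Among the children of each node, one whose subtree has the most childless nodes is \emph{heavy}, and the others are \emph{light}. An edge of $V$ is heavy or light according to its lower end. Going up a light edge at least doubles the number of childless nodes in the subtree. Hence every path in $V$ has at most $2L$ light edges, where
\[
L=\lfloor\log_2(\ell-1)\rfloor .
\]

\paragraph{Step 2: Matching from the bottom up.}
Process each node $u$ after its children, in two rounds. In the first round, take the participants with home $u$ and those handed up by light children. Match agents to items among them until only one kind is left. In the second round, match as many of the remaining ones as possible with the participants handed up by the heavy child. Then hand all unmatched participants up to $\pi(u)$.

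Node $u$ hands up exactly $|F_u|$ participants, all of the same kind, and nobody is left at the root. We denote the resulting matching by $M_0$.

\paragraph{Step 3: Choosing checkpoints and relays.}
We partition $V$ into connected \emph{blocks}, from the top down. The top node of a block is called a \emph{checkpoint}, and the root is the first checkpoint. For a checkpoint $z$, we define the following sets.
\begin{itemize}
\item The set $E_z$ of \emph{relays} consists of the first $|F_z|$ excess participants of $z$, when these are sorted by the position of their homes in the ranking of $a_0$.
\item The \emph{core} $K_z$ is the shortest initial segment of $V_z$, in the ranking of $a_0$, that contains the homes of all these relays. It is empty if $F_z=0$.
\item The block $B_z$ consists of $K_z$ and all nodes of $V_z$ that are fewer than $q$ edges below $z$.
\end{itemize}
By (V3), $B_z$ is connected. Every node outside $B_z$ whose parent is in $B_z$ becomes a checkpoint, and we call it a \emph{successor} of $z$.

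\paragraph{Step 4: Rerouting through the relays.}
Cut the paths of $M_0$ at the points $m_z$ of the non-root checkpoints. We call the resulting parts \emph{pieces}; by (V2), they can be identified from $V$. Exactly $|F_z|$ paths are cut at $m_z$. Each cut creates a \emph{slot} of $z$, which is a common end of a \emph{lower} piece, in the cells of $B_z$, and an \emph{upper} piece. Every other end of a piece belongs to a participant.

Assign the slots of $z$ bijectively to the relays in $E_z$, subject to one rule: if a piece has a relay of $z$ at one end and a slot of $z$ at the other, then that slot is assigned to that relay. For each slot and its relay $e$, do the following.
\begin{itemize}
\item Make $e$ the new end of the upper piece, in place of the slot.
\item Join the lower piece to the piece that originally ended at $e$. If these two are the same piece, discard it.
\end{itemize}
Consider a piece in the cells of $B_z$, directed from the agent's side to the item's side. If $F_z>0$, only its head can be a slot of $z$ and only its tail can be a relay of $z$. If $F_z<0$, the roles are reversed. A piece with both is discarded, so every remaining piece takes part in at most one join.

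We thus obtain \emph{chains} of one or two pieces, each leading from an agent to an item. The ends of the chains in $B_z$ are exactly the non-relays with home in $B_z$ and the relays of the successors of $z$. Every participant is therefore an end of exactly one chain. The algorithm matches the two ends of each chain.

\subsection{Analysis of \Heavy}
Let $Q_a$ be the path of the pair $(a,M^*(a))$, and let $c_a$ be its length. Put
\[
C=\PC_k(M^*)\qquad\text{and}\qquad\tau=C/k .
\]
If $C=0$, all $F_u$ vanish and both algorithms only match participants with the same home. So assume that $C>0$. Call $a$ \emph{long} if $c_a>\tau$, and \emph{short} otherwise. There are fewer than $k$ long agents, so their values $c_a$ add up to at most $C$.

We say that $a$ \emph{crosses} $u$ if $m_u\in Q_a$. In that case, by (V1), both parts into which $m_u$ divides $Q_a$ have length at least $\lambda_u$. In particular, $\lambda_u\le c_a/2$. At least $|F_u|$ agents cross $u$.

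Let $I_w$ be the path from $m_w$ to $\pi(w)$, and define the \emph{footprint} of $a$ as the following function on $T$:
\[
\varphi_a=\mathbf 1_{Q_a}+2\sum_{\substack{w\text{ light}\\ a\text{ crosses }w}}\mathbf 1_{I_w}.
\]
All integrals below are with respect to length. Let $N(x)$ be the number of paths of $M_0$ that contain the point $x$.

\begin{lemma}\label{lem:foot}
We have $N(x)\le\sum_a\varphi_a(x)$ for all but finitely many $x\in T$. Moreover, $\int\varphi_a\le(2L+1)c_a$, and every point with $\varphi_a(x)>0$ is within distance $c_a$ of both ends of $Q_a$.
\end{lemma}
\begin{proof}
Agent $a$ crosses at most $2L$ light nodes $w$, and each $I_w$ has length $\lambda_w\le c_a/2$. This bounds the integral. Each end of $Q_a$ is within distance $c_a-\lambda_w$ of $m_w$, which gives the last claim.

For the first claim, let $x$ be a point of degree two in the interior of a cell $C(u)$, and let $X$ be the component of $T\setminus\{x\}$ that does not contain $u$. Call the points that $C(u)$ shares with other cells its \emph{ports}. A path through $x$ has exactly one end in $X$, and that end lies beyond a port in $X$. We say that the path \emph{uses} this port. The port of a child $w$ is in $X$ exactly when $x\in I_w$. Hence the number of paths of $M_0$ through $x$ that use the port of a light child is at most
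\[
s(x)=\sum_{w\text{ light}:\ x\in I_w}|F_w| .
\]

We claim that all other paths of $M_0$ through $x$ cross it in the same direction. This is clear for paths that use the same port. So suppose that one path uses the port of the heavy child and another uses the port of the parent. Both ports are then in $X$. The first path has only one end in $X$, so its participant from the heavy child was matched at $u$. For the same reason, the participant of the second path that $u$ handed up did not come from the heavy child. It was left over from the first round at $u$, and so it is of the opposite kind to the participant from the heavy child. Its partner, whose home is in $X$, is then of the same kind as that participant. This proves the claim.

Let $N_+$ and $N_-$ count the paths of $M_0$ through $x$ in the two directions. By the claim, $\min\{N_+,N_-\}\le s(x)$. The quantity $|N_+-N_-|$ is the imbalance between agents and items with home in $X$, so it is at most the number of paths $Q_a$ through $x$. Since at least $|F_w|$ agents cross each $w$,
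\[
N(x)=|N_+-N_-|+2\min\{N_+,N_-\}\le\sum_a\mathbf 1_{Q_a}(x)+2s(x)\le\sum_a\varphi_a(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:heavy}
\Heavy{} has distortion at most $4L+5$ for $\SC_n$, and at most $6n/k+12L+9$ for $\SC_k$, for every $k$.
\end{theorem}
\begin{proof}
For $k=n$, Lemma~\ref{lem:foot} gives $\PC_n(M_0)=\int N\le(2L+1)C$, and Lemma~\ref{lem:project} applies.

For general $k$, partition the nodes into maximal paths of heavy edges, which we call \emph{heavy paths}; a heavy path may be a single node. For a heavy path $H$ whose top node $t$ is not the root, let $Z_H$ be the set of points in the cells of $H$ that are within distance $\tau$ of $m_t$. Let $Z$ be the union of these sets. A path of $M_0$ visits the cells of at most $2L+1$ heavy paths, so its length inside $Z$ is at most $2\tau(2L+1)$. Consequently,
\[
\PC_k(M_0)\le(4L+2)C+\sum_a\int_{T\setminus Z}\varphi_a .
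\]
The long agents contribute at most $(2L+1)C$ to the sum.

Let $a$ be a short agent who crosses a light node $w$. Let $H$ be the heavy path containing $\pi(w)$, and let $t$ be its top node. If $a$ also crosses $t$, then $d(m_t,m_w)+\lambda_w\le c_a\le\tau$, and hence $I_w\subseteq Z_H$. Otherwise, $H$ contains the highest node of the path in $V$ that corresponds to $Q_a$. This determines $H$, and that path leaves $H$ through at most two light children. So $I_w\not\subseteq Z$ for at most two of the light nodes crossed by $a$, which gives $\int_{T\setminus Z}\varphi_a\le3c_a$.

Since $\sum_ac_a\le(n/k)C$, we obtain $\PC_k(M_0)\le(3n/k+6L+3)C$. Lemma~\ref{lem:project} completes the proof.
\end{proof}

\subsection{Analysis of \Relay}
For a relay $e\in E_z$, let $r(e)=d(h(e),m_z)$. Let $R_z$ be the largest of these values, with $R_z=0$ if $E_z$ is empty. By (V3), the nodes of $K_z$ are within distance $R_z$ of $m_z$, and the other nodes of $V_z$ are at distance at least $R_z$ from it.

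There are at least $|F_z|$ pairs of $M^*$ that consist of an excess participant of $z$ and a partner with home outside $V_z$. The relays are the $|F_z|$ excess participants whose homes are nearest to $m_z$. Comparing the two collections in sorted order, we can assign to the relays $e\in E_z$ distinct agents $a$ that cross $z$, in such a way that
\begin{equation}\label{eq:charge}
r(e)\le\min\{c_a,R_z\}.
\end{equation}
This already suffices for the egalitarian cost.

\begin{theorem}\label{thm:max}
\Relay$(1)$ has distortion at most $13$ for $\SC_1$, and at most $13k$ for $\SC_k$.
\end{theorem}
\begin{proof}
Let $k=1$, so that $C=\max_ac_a$. By \eqref{eq:charge}, $r(e)\le C$ for every relay. Since $q=1$, each block $B_z$ is either the single node $z$ or the core $K_z$, and so it has diameter at most $2C$. If a successor $w$ of $z$ has a relay $e$, then some agent crosses $w$, so $\lambda_w\le C/2$. Thus $h(e)$ is within distance $3C/2$ of $\pi(w)\in B_z$. The homes of the two ends of any chain are therefore at distance at most $2C+2\cdot 3C/2=5C$, and Lemma~\ref{lem:project} gives distortion $13$. The second claim follows because $\SC_1(M)\le\SC_k(M)\le k\cdot\SC_1(M)$ for every matching $M$.
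\end{proof}

We now prove the simultaneous guarantee.

\begin{theorem}\label{thm:sqrt}
For $q=\lceil\sqrt\ell\,\rceil$, \Relay$(q)$ has distortion at most $72q+3$ for $\SC_k$, for every $k$.
\end{theorem}

The proof bounds the detours to the relays and the lengths of the pieces separately. Note that $q\ge2$.

\paragraph{Bounding the detours.}
Let $\Lambda$ be the sum of $r(e)$ over all relays with $r(e)>\tau$. The next lemma shows that a detour is either paid for by progress along an optimal path, or uses up $q$ leaves of the tree.

\begin{lemma}\label{lem:detours}
$\Lambda\le(4+\ell/q)\,C+n^2\eps$.
\end{lemma}
\begin{proof}
By \eqref{eq:charge}, a relay with $r(e)>\tau$ is assigned to a long agent. So it is enough to prove, for every agent $a$, that
\begin{equation}\label{eq:peragent}
\sum_{z}\min\{c_a,R_z\}\le(4+\ell/q)\,c_a+n\eps,
\end{equation}
where $z$ ranges over the checkpoints that $a$ crosses.

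These checkpoints form at most two descending sequences, in which each checkpoint is followed by one of its successors. The last checkpoints of the sequences contribute at most $2c_a$ in total. Let $z$ be any other one, let $z'$ be the checkpoint that follows it, and let $S_z\subseteq Q_a$ be the segment from $m_z$ to $m_{z'}$. Denote its length by $\delta_z$. These segments do not overlap, so $\sum_z\delta_z\le c_a$. Since $z'\notin K_z$, we have
\[
R_z\le d(m_z,z')=\delta_z+\lambda_{z'}.
\]

\medskip\noindent\textbf{Case 1 [$\lambda_{z'}\le\delta_z+\eps$]:}
Here $R_z\le2\delta_z+\eps$. Such checkpoints contribute at most $2c_a+n\eps$ in total.

\medskip\noindent\textbf{Case 2 [$\lambda_{z'}>\delta_z+\eps$]:}
By (V1), every node is at distance more than $\eps$ from $S_z$. As $z'\notin B_z$, the segment $S_z$ traverses at least $q$ cells. In each such cell $C(u)$, the path from $S_z$ to $u$ leaves $Q_a$ at a branching point of $C(u)$. The segment $S_z$ lies in the original tree by Lemma~\ref{lem:voronoi}, and $u$ is farther than $\eps$ from it. Hence the branch containing $u$ contains the original location of $u$, and therefore a leaf of the original tree. Different cells give disjoint branches off $Q_a$. So at most $\ell/q$ checkpoints fall into this case, and each contributes at most $c_a$.

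\medskip
Adding the three contributions gives \eqref{eq:peragent}.
\end{proof}

\paragraph{Bounding the pieces.}
For a checkpoint $z$, let $Y_z$ be the set of points $x$ in the cells of $B_z$ that satisfy at least one of the following conditions:
\begin{enumerate}
\item[(i)] $x\in C(u)$ and $d(x,u)\le\tau$, for a node $u$ that is fewer than $q$ edges below $z$;
\item[(ii)] $F_z\ne0$ and $d(x,m_z)\le(q+1)\tau$;
\item[(iii)] $F_z\ne0$ and $|d(x,m_z)-R_z|\le\tau$.
\end{enumerate}
Let $Y$ be the union of the sets $Y_z$.

\begin{lemma}\label{lem:pieces}
Every piece has length at most $8q\tau$ inside $Y$. The total length of all pieces outside $Y$ is at most $(2L+1)(C+\Lambda/q)$.
\end{lemma}
\begin{proof}
A piece lies in the cells of a single block. It visits at most $2q-1$ cells of the kind described in (i), and each contributes length at most $2\tau$. Condition (ii) describes a ball, which contributes at most $2(q+1)\tau$. Along a path in a tree, the distance from $m_z$ first decreases and then increases at unit speed, so (iii) contributes at most $4\tau$. The total is at most $(6q+4)\tau\le8q\tau$.

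By Lemma~\ref{lem:foot}, the total length outside $Y$ is at most $\sum_a\int_{T\setminus Y}\varphi_a$. The long agents contribute at most $(2L+1)C$ to this sum.

Suppose that $a$ is short and that $\varphi_a(x)>0$ for some $x\notin Y$. Say $x\in C(u)$ with $u\in B_z$. Both ends of $Q_a$ are nodes within distance $\tau$ of $x$, so $d(x,u)\le\tau$ as well. Since (i) fails, $u$ belongs to the core $K_z$. Hence $F_z\neq0$ and $d(x,m_z)\le R_z+\tau$. Since (ii) and (iii) also fail,
\[
(q+1)\tau<d(x,m_z)<R_z-\tau .
\]
It follows that both ends of $Q_a$ are in $V_z$, at a distance from $m_z$ strictly between $q\tau$ and $R_z$. One of $a$ and $M^*(a)$ is then an excess participant of $z$. Its home is nearer to $m_z$ than $R_z$, so it is a relay $e$, and $r(e)>q\tau$.

There are at most $\Lambda/(q\tau)$ relays with $r(e)>q\tau$, and each belongs to one pair of $M^*$. So at most $\Lambda/(q\tau)$ short agents contribute to the sum, and each contributes at most $(2L+1)\tau$.
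\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $M$ be the output. The homes of the two ends of a chain are connected by a walk that consists of its at most two pieces and at most three detours: one at the join and one at each end. Each detour has length $r(e)$ for some relay $e$. Over all chains, each piece is used at most once, and each relay accounts for at most two detours. Summing over any $k$ chains and using Lemma~\ref{lem:pieces}, we get
\[
\PC_k(M)\le 2k\cdot8q\tau+(2L+1)(C+\Lambda/q)+3k\tau+2\Lambda .
\]
Since $q\ge2$ and $\ell\le q^2$, we have $2L+1\le4\log_2q+1\le3q$. Lemma~\ref{lem:detours} gives $\Lambda\le3qC$, up to a term that vanishes with $\eps$. Therefore
\[
\PC_k(M)\le(16q+12q+3+6q)\,C\le36q\,C,
\]
and Lemma~\ref{lem:project} yields the claimed bound.
\end{proof}

It remains to combine the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n$, $k$ and $\ell$, run whichever of \Relay$(1)$, \Relay$(\lceil\sqrt\ell\,\rceil)$ and \Heavy{} has the smallest guarantee according to Theorems~\ref{thm:max}, \ref{thm:sqrt} and~\ref{thm:heavy}. For the lower bound, observe that
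\[
\min\{k,\sqrt\ell,n/k+\log_2\ell\}\le\min\{k,\sqrt\ell,n/k\}+\min\{k,\log_2\ell\}.
\]
Theorems~\ref{thm:lbpoly} and~\ref{thm:lblog} show that the distortion is at least a constant multiple of each of the two terms. For $\ell<4$, the trivial bound of $1$ is enough.
\end{proof}

The algorithm in Theorem~\ref{thm:sqrt} does not depend on $k$. Together with Theorem~\ref{thm:lbpoly} for $k=\lfloor\sqrt\ell\rfloor$, this shows that the best simultaneous guarantee is $\Theta(\sqrt\ell)$. Finally, the participants of any instance span a subtree with at most $2n$ leaves. Applying the upper bounds with $\ell=2n$ and the lower bounds with $\ell=n$ shows that the optimal distortion over all trees is $\Theta(\min\{k,n/k+\log n\})$.

\section{Conclusion and Future Directions}
We determined the optimal distortion of one-sided matching on trees, up to a constant factor, as a joint function of the number of agents, the number of leaves and the objective. A constant guarantee for all $k$-centrum costs at once is possible exactly when the number of leaves is bounded. For the egalitarian cost alone, it is possible on all trees.

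The exact constants remain to be found. For the utilitarian cost, our deterministic bounds of $2\lfloor\log_2\ell\rfloor-1$ and $4\lfloor\log_2(\ell-1)\rfloor+5$ differ asymptotically by a factor of two. Our upper bounds also rely on a common tie-breaking rule, and we do not know whether the bound $O(\min\{k,n/k+\log n\})$ holds on trees without it. Lastly, our analysis uses the uniqueness of paths throughout, and it would be interesting to know how much of the picture survives on graphs with few cycles or in the Euclidean plane.

\end{document}
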